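\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Shcherbina's theorem on arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\CC$ be any compact set and let $f$ be H\"older continuous on $K$ with some exponent $\alpha>0$. We show that if the graph of $f$ is pluripolar, then $f$ is a limit of rational functions with poles off $K$, uniformly and in every H\"older norm of exponent less than $\alpha$. Conversely, every H\"older limit of rational functions is a sum of two H\"older functions with pluripolar graphs. The first statement fails for continuous functions, even for those with modulus of continuity $\exp(-(\log\frac1\delta)^a)$, $a<\frac12$.
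\end{abstract}

\maketitle

\section{Introduction}

A subset of $\CC^n$ is {\em pluripolar} if some plurisubharmonic function $u\not\equiv-\infty$ on $\CC^n$ equals $-\infty$ on it. By Josefson's theorem \cite{Jos} this is a local property. For a function $f$ on a set $E$ we write
\[
\Gamma_f(E)=\{(z,f(z)):z\in E\}.
\]
Holomorphic functions have pluripolar graphs. N.~Shcherbina \cite{Shch}, answering a question of T.~Nishino, established the converse.

\begin{theorem}\label{thm:shch}
A continuous function on a domain in $\CC^n$ whose graph is pluripolar is holomorphic.
\end{theorem}

A.~Edigarian and J.~Wiegerinck \cite{EW} asked what the pluripolarity of $\Gamma_f(E)$ says about $f$ when $E\subset\CC$ is not open. On a compact set $K$ the natural substitute for holomorphy is membership in $R(K)$, the uniform closure of the rational functions with poles off $K$. Two results of this kind were known. The first comes from T.~Edlund's thesis \cite{Edlund}, and we give it in the form stated in \cite{EW}.

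\begin{theorem}\label{thm:edl}
Suppose that $f\in C^2(\CC)$ and that $\Gamma_f(K)$ is pluripolar. Let $S$ be the support of area measure restricted to $K$. Then $\db f=0$ on $S$, and so $f\in R(S)$.
\end{theorem}

The second is proved in \cite{EW}.

\begin{theorem}\label{thm:ew}
Suppose that $f\in C^1(\CC)$ and that $\Gamma_f(K)$ is pluripolar. Let $S$ be the closure of the fine interior of $K$. Then $\db f=0$ on $S$, and so $f\in R(S)$.
\end{theorem}

Both proofs attach analytic discs to a totally real piece of the graph, following A.~Sadullaev \cite{Sad} and B.~Coupet \cite{Coupet}; see \cite{SZ} for a later development. This method needs a smooth manifold. Shcherbina's method needs no smoothness, but it is topological and uses the graph over a whole disc.

Our main result requires no derivatives of $f$ and puts no condition on $K$. Let $C^\alpha(K)$ be the space of H\"older functions of exponent $\alpha$ on $K$, and let $R^\alpha(K)\subset R(K)$ be the closure in $C^\alpha(K)$ of the rational functions with poles off $K$.

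\begin{theorem}\label{thm:main}
Let $K\subset\CC$ be compact, let $0<\alpha\le1$ and let $f\in C^\alpha(K)$. If $\Gamma_f(K)$ is pluripolar, then $f\in R^\beta(K)$ for every $\beta\in(0,\alpha)$. In particular, $f\in R(K)$.
\end{theorem}

This settles the question of \cite{EW} for H\"older functions on compact sets, in the following sense: the H\"older functions with pluripolar graphs span exactly the space $\bigcup_{\beta>0}R^\beta(K)$ (Theorem~\ref{thm:char}). In view of Theorem~\ref{thm:shch} one might expect continuity of $f$ to be enough for $f\in R(K)$. It is not. In Section~\ref{example} we show that the conclusion fails for the moduli of continuity $\exp(-(\log\frac1\delta)^a)$, $a<\frac12$, and hence for Dini continuous functions. We do not know what happens for $\frac12\le a<1$.

The proof also shows that for H\"older functions one may discard a large, not necessarily closed, part of the graph in Theorem~\ref{thm:shch}.

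\begin{theorem}\label{thm:exc}
Let $D\subset\CC^n$ be a domain, let $0<\alpha\le1$ and let $f\in C^\alpha_{\rm loc}(D)$. Suppose that $\Gamma_f(D\setminus E)$ is pluripolar for some set $E$ of Hausdorff dimension less than $2n-1+\alpha$. Then $f$ is holomorphic on $D$.
\end{theorem}

The bound is sharp, since there are compact sets of dimension $1+\alpha$ in $\CC$ that are not removable for holomorphic functions of class $C^\alpha$ (see \cite{Dol}).

Theorem~\ref{thm:main} is not obvious even when the graph lies in the union of the line $\{w=0\}$ and the graph of a holomorphic function on an open set. To deal with this situation we prove an inhomogeneous form of Rad\'o's theorem. Here and below, $\db=\partial/\partial\bar z$ is taken in the sense of distributions.

\begin{theorem}\label{thm:rado}
Let $F$ be a locally H\"older continuous function on an open set $D\subset\CC$, and let $Z=F^{-1}(0)$. Suppose that $\db F=\nu$ in $D\setminus Z$, where $\nu\in L^p(D\setminus Z)$ for some $p>1$. Then $\db F=\nu$ in $D$, where $\nu$ is extended by zero to $Z$.
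\end{theorem}

X.~Gong and J.-P.~Rosay \cite{GR} proved theorems of Rad\'o type in which $\db F$ is dominated by a multiple of $|F|$. No such bound is available here. Our proof rests on a sharp Cauchy inequality for $|F|^k$ with non-integer $k>1$, which holds although $F^k$ need not have a single-valued branch. Single-valued fractional powers of H\"older functions in $R(K)$ were studied by P.~V.~Paramonov \cite{Par}.

For Theorem~\ref{thm:main} we argue by induction on scales. Suppose that $f$ is not approximable, and let $u$ be plurisubharmonic. We find boxes shrinking to a point of the graph, on each of which $f$ is far from holomorphic. Theorem~\ref{thm:rado} lets us place each box away from any prescribed analytic curve in the previous one. By Siu's theorem we can then make the growth of $u$ across the boxes decay geometrically, so that $u$ is finite at the limit point. The idea of making a doubling index drop under subdivision is borrowed from the work of A.~Logunov and E.~Malinnikova on elliptic equations \cite{LM}.

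\section{H\"older classes, duality and rational approximation}\label{dual}

We write $\DD(x,r)$ for an open disc, $\DD_r=\DD(0,r)$, $|E|$ for area, and $\langle g\rangle_{x,r}$ for the mean of $g$ over $\DD(x,r)$. Balls in $\CC^2$ are denoted by $\BB(a,r)$ and $\BB_r$. Fix a smooth radial probability density supported in $\DD_1$. For $t>0$, $g_t$ is the corresponding mollification of $g$ at scale $t$.

For $0<\beta<1$ let $W^{1-\beta,1}$ be the space of functions $T$ on $\CC$ with
\[
\|T\|_{1-\beta,1}=\int|T|+\iint\frac{|T(x)-T(y)|}{|x-y|^{3-\beta}}\,dx\,dy<\infty .
\]
We use the following standard facts (see \cite[\S\S2.3, 2.5, 2.11]{Tri}). The dual of the closure $X_\beta$ of $C_c^\infty(\CC)$ in $C^\beta(\CC)$ is the Besov space $B^{-\beta}_{1,1}$. The operator $\db$ is bounded from $W^{1-\beta,1}=B^{1-\beta}_{1,1}$ to $B^{-\beta}_{1,1}$. By ellipticity, a compactly supported distribution $T$ with $\db T\in B^{-\beta}_{1,1}$ belongs to $W^{1-\beta,1}$.

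Every $f\in C^\alpha(K)$ extends to a compactly supported function in $C^\alpha(\CC)$. For such an extension and $\beta<\alpha$ we have $f_\delta\to f$ in $X_\beta$. Hence, for $T\in W^{1-\beta,1}$, the limit
\[
\langle\db f,T\rangle=\lim_{\delta\to0}\int T\,\db f_\delta
\]
exists, and
\begin{equation}\label{eq:pair}
\Big|\int T\,\db f_\delta\Big|\le C\|f\|_{C^\beta}\|T\|_{1-\beta,1}\qquad(\delta>0).
\end{equation}
Theorems~\ref{thm:main} and \ref{thm:exc} will follow from the next statement, which is proved in Section~\ref{proof}. When $T$ is the indicator function of a set $A$, it is the Cauchy theorem $\int_{\partial A}f\,dz=0$.

\begin{theorem}\label{thm:cauchy}
Let $0<\beta<\alpha\le1$, and let $f\in C^\alpha(\CC)$ and $T\in W^{1-\beta,1}$ have compact supports. If $\Gamma_f(\supp T)$ is pluripolar, then $\langle\db f,T\rangle=0$.
\end{theorem}

Theorem~\ref{thm:main} yields a description of rational approximability in terms of pluripolarity alone.

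\begin{theorem}\label{thm:char}
For a function $f$ on a compact set $K\subset\CC$ the following are equivalent:
\begin{enumerate}
\item $f\in R^\beta(K)$ for some $\beta>0$;
\item $f$ is a sum of two H\"older functions on $K$ with pluripolar graphs.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives $(2)\Rightarrow(1)$. For the converse we adapt the classical splitting of a continuous function into two Bernstein quasianalytic ones, whose graphs are pluripolar by \cite{CLP}.

Put $Q_0=0$ and $\eps_1=1$. Given $\eps_m$, choose a rational function $Q_m$ with poles off $K$ and $\|f-Q_m\|_{C^\beta(K)}\le\eps_m$. Let $S_m=p_m/q_m$ be the sum of the differences $Q_l-Q_{l-1}$ over those $l\in\{1,\dots,m\}$ that have the parity of $m$. Choose $c_m>0$ so small that $u_m=c_m\log|q_m(z)w-p_m(z)|$ satisfies $\sup_{\BB_m}u_m\le2^{-m}$ and $\int_{\BB_1}|u_m|\le2^{-m}$. Then choose $0<\eps_{m+1}\le\eps_m/2$ such that $u_m(z,w)\le-1$ whenever $z\in K$ and $|w-S_m(z)|\le2\eps_{m+1}$.

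The sequences $S_{2m}$ and $S_{2m+1}$ converge in $C^\beta(K)$ to functions whose sum is $f$, and each $S_m$ is within $2\eps_{m+1}$ of the corresponding limit. Thus $\sum u_m$ is plurisubharmonic, is not identically $-\infty$, and equals $-\infty$ on the graphs of both limits.
\end{proof}

\section{Proof of Theorem~\ref{thm:rado}}

We begin with the Cauchy inequality for real powers.

\begin{lemma}\label{lem:cut}
Let $\Omega$ be a bounded domain whose boundary consists of finitely many disjoint circles. Let $F$ be holomorphic near $\overline\Omega$, let $y\in\Omega$ and let $k>1$. Then
\[
|F(y)|^k\le\frac1{2\pi}\int_{\partial\Omega}\frac{|F(z)|^k}{|z-y|}\,|dz| .
\]
\end{lemma}

\begin{proof}
We may assume that $y=0$ and $F(0)\ne0$. By moving the circles slightly and deleting small discs about the zeros of $F$, we change the right-hand side as little as we please. So we may also assume that $F$ has no zeros on $\overline\Omega$.

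Fix $\delta$ with $\overline{\DD_\delta}\subset\Omega$ and let $0<\eps<\delta$. Among the sets $U$ of finite perimeter with $\DD_\eps\subset U\subset\Omega$, choose one that minimizes the length of the boundary in the metric $|F|^k|dz|/|z|$. The obstacles are smooth, and the metric is smooth and nondegenerate near $\overline\Omega\setminus\DD_\eps$. Hence $U$ minimizes Euclidean perimeter in small discs of radius $r$ up to an error $O(r^2)$. In the plane such sets have $C^1$ boundaries \cite{Tam}. By minimality $U$ is connected. Thus $U$ is a domain bounded by an outer curve $\lambda_0$ and inner curves $\lambda_1,\dots,\lambda_m$, all of which we orient counterclockwise. Since $\Omega$ is a competitor, it suffices to bound the length of $\partial U$ from below.

Suppose first that some $\lambda_j$ meets $\overline{\DD_\eps}$. If it leaves $\DD_\delta$, then its length is at least $\log(\delta/\eps)\min_{\overline\Omega}|F|^k$, which contradicts minimality when $\eps$ is small. So it stays in $\DD_\delta$. Then $j=0$, because otherwise we could fill in the hole. Hence the length is at least $2\pi\inf_{\DD_\delta}|F|^k$.

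Suppose now that $\partial U$ misses $\overline{\DD_\eps}$. Near a point of $\partial U$, a primitive of a branch of $F^k/z$ is a conformal chart in which the metric is Euclidean. In this chart the complement of $U$ is locally convex, since otherwise we could shorten $\partial U$ by cutting a small piece off $U$ along a chord. Therefore a continuous argument of $F(\lambda_j)^k\lambda_j'/\lambda_j$ is nondecreasing for $j\ge1$ and nonincreasing for $j=0$. Let $d_j$ be the winding number of $F$ along $\lambda_j$. The tangent of a Jordan curve turns once, and only $\lambda_0$ surrounds the origin. So
\[
kd_j+1\ge0\quad(j\ge1),\qquad kd_0\le0 .
\]
As $k>1$ and $d_j$ is an integer, $d_j\ge0$ for $j\ge1$. But $d_0=d_1+\dots+d_m$, so all the $d_j$ vanish. Thus $F^k$ has a single-valued branch near $\overline U$, and by Cauchy's formula the length of $\partial U$ is at least $2\pi|F(0)|^k$.

Letting $\delta\to0$ finishes the proof.
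\end{proof}

Put $Ig(y)=\frac1\pi\int g(z)|z-y|^{-1}$, where the integral is with respect to area, and put $C_k=k^k/(k-1)^{k-1}$. Observe that $C_k\to1$ as $k\to1$.

\begin{lemma}\label{lem:pomp}
Let $H$ be continuous with compact support, and let $\db H\in L^1$. Then for $k>1$
\begin{equation}\label{eq:pomp}
|H|^k\le C_k\,I\big(|H|^{k-1}|\db H|\big)\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Since $I$ is continuous from $L^1$ to $L^1_{\rm loc}$, we may mollify and assume that $H$ is smooth. Fix $y$, and take a grid of squares $Q_j$ of side $\delta$, with centres $a_j$, that has $y$ as a vertex. Put
\[
c_j=\frac1\pi\int_{Q_j}\db H,\qquad H^\delta(z)=\sum_j\frac{c_j}{z-a_j}.
\]
By the Cauchy--Pompeiu formula,
\[
H^\delta(z)=H(z)+\frac{c_j}{z-a_j}+O\big(\delta\log\tfrac1\delta\big)\qquad(z\in Q_j).
\]
Fix $s,\eps>0$. For $c_j\ne0$ let $h_j=|H(a_j)|+\eps$ and $r_j=|c_j|/(sh_j)=O(\delta^2)$. For small $\delta$ we have $|H^\delta|\le(1+s)h_j$ on $\partial\DD(a_j,r_j)$. Apply Lemma~\ref{lem:cut} to $H^\delta$ on a large disc with these small discs removed, and let the large radius tend to infinity. This gives
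\[
|H^\delta(y)|^k\le\frac{(1+s)^k}{s}\sum_j\frac{h_j^{k-1}|c_j|}{|a_j-y|-r_j}.
\]
Now let $\delta\to0$, then $\eps\to0$, and take $s=1/(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rado}]
The statement is local. After multiplying by a cutoff function we may assume that $D=\CC$, that $F\in C^\gamma(\CC)$ has compact support, that $|F|\le1$, and that $1<p<2$. Let $Z_0=Z\cap\supp F$.

Call an exponent $k$ {\em null} if for every $\eps>0$ we can cover $Z_0$ by finitely many discs $\DD(x_j,r_j/2)$, with $x_j\in Z_0$ and $r_j<\eps$, in such a way that
\[
\sum_j\frac1{r_j}\int_{\DD(x_j,r_j)}|F|^k<\eps .
\]
In this case there are smooth functions $0\le\chi_\eps\le1$ that vanish near $Z_0$, tend to $1$ off $Z_0$, and satisfy $\int|F|^k|\nabla\chi_\eps|\to0$. Every $k>1/\gamma$ is null, as one sees from a covering by $O(r^{-2})$ discs of radius $r$. Since $F\in W^{1,p}_{\rm loc}(\CC\setminus Z)$, multiplication by $\chi_\eps$ shows that
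\begin{equation}\label{eq:power}
\db(F^N)=NF^{N-1}\nu\ \text{ in }\CC,\qquad F^N\in W^{1,p}(\CC),
\end{equation}
for all integers $N>1/\gamma$. In the same way, if $k>1$ is null, then \eqref{eq:pomp} holds for all functions
\begin{equation}\label{eq:H}
H=F\phi+\psi,\qquad\phi\in C_c^\infty(\CC),\quad\psi\in C_c^\infty(\CC\setminus Z),
\end{equation}
with $\db H$ replaced by $\db_0H:=\phi\nu+F\db\phi+\db\psi$. We are going to show that every $k>1$ is null.

\smallskip\noindent{\em Step 1: decay at the zeros.}
Let $k>1$ be null. Take $1<t<\min(k,p)$ and $0<a<\min(k\gamma,t-t/p)$. Put
\begin{gather*}
m(x,r)=\langle|F|^k\rangle_{x,r},\qquad d(x,r)=r^t\langle|\nu|^p\rangle_{x,r}^{t/p},\\
w(x,r)=\sup_{\rho>0}\,d(x,\rho)\min\{(r/\rho)^a,(r/\rho)^t\}.
\end{gather*}
We claim that
\begin{equation}\label{eq:decay}
m(x,r)\le Cw(x,r)\qquad(x\in Z,\ r>0).
\end{equation}
Otherwise there are $x_n\in Z$ and $\eps_n>0$ such that $\sup_rm(x_n,r)/w_n(r)>n$, where $w_n(r)=w(x_n,r)+\eps_nr^a$. This supremum is finite because $m(x_n,r)\le C\min(1,r^{k\gamma})$. Choose $r_n$ at which the ratio is at least half of the supremum, and let $m_n=m(x_n,r_n)\le1$. With $z=x_n+r_n\zeta$ define
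\[
F_n(\zeta)=\frac{F(z)}{m_n^{1/k}},\qquad \nu_n(\zeta)=\frac{r_n\nu(z)}{m_n^{1/k}},\qquad g_n(\zeta)=\frac{|r_n\nu(z)|^t}{m_n}.
\]
Since $w_n(sr)\le\max(s^a,s^t)w_n(r)$, we have
\begin{equation}\label{eq:growth}
\langle|F_n|^k\rangle_{0,1}=1,\qquad\langle|F_n|^k\rangle_{0,s}\le2\max(s^a,s^t)\quad(s>0).
\end{equation}
Also $\langle g_n^{p/t}\rangle_{0,s}^{t/p}\le w_n(r_n)/m_n\le2/n$ for $s\ge1$. So $g_n\to0$ in $L^{p/t}_{\rm loc}$. As $|\nu_n|^t\le g_n$, we get $\nu_n\to0$ in $L^p_{\rm loc}$. Considering separately the cases $r_n|\nu|\le|F|$ and $r_n|\nu|>|F|$, and using $|F|\le1$, we see that
\[
|F_n|^{k-1}|\nu_n|\le|F_n|^k+g_n .
\]

Apply \eqref{eq:pomp}, in the form given after \eqref{eq:H}, to $F_n$ times a cutoff function. For each $s\ge1$ this gives
\[
|F_n|^k\le C\,I\big((|F_n|^k+g_n)1_{\DD_{s+1}}\big)\quad\text{a.e. on }\DD_s .
\]
We use this three times in succession. On a bounded set the second iterate of the kernel $|z-y|^{-1}$ has a logarithmic singularity and the third is bounded. With \eqref{eq:growth} we obtain
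\begin{equation}\label{eq:dom}
|F_n|^k\le C(1+b_n)\ \text{ a.e. on }\DD_s,\qquad b_n=I(g_n1_{\DD_{s+3}}),
\end{equation}
where $C$ does not depend on $n$. The Riesz transforms are bounded on $L^{p/t}$, so $b_n\to0$ in $W^{1,p/t}(\DD_s)$.

Fix an integer $N>1/\gamma$. By \eqref{eq:power} and \eqref{eq:dom}, the functions $(1-b_n)^+F_n^N$ are uniformly bounded on $\DD_s$, and their $\db$-derivatives tend to zero in $L^1(\DD_s)$. Subtract the Cauchy transforms of these derivatives and apply Montel's theorem. Along a diagonal subsequence, $F_n^N$ then converges a.e.\ to an entire function. The same is true of $F_n^{N+1}$. Taking the quotient if the limits are nonzero, we find that $F_n$ converges a.e.\ to an entire function $F_\infty$. By \eqref{eq:dom}, $|F_n|^k\to|F_\infty|^k$ in $L^1_{\rm loc}$, so $F_\infty$ satisfies \eqref{eq:growth}. Since $t<k$, Liouville's theorem shows that $F_\infty$ is constant, and letting $s\to0$ shows that the constant is zero. This contradicts the first part of \eqref{eq:growth} and proves \eqref{eq:decay}.

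\smallskip\noindent{\em Step 2: every $k'>k/t$ is null.}
The quantity $d(x,\rho)/\rho^a$ is a constant multiple of $\big(\rho^{-q}\int_{\DD(x,\rho)}|\nu|^p\big)^{t/p}$, where $q=2-p+ap/t<1$. Hence it tends to zero with $\rho$ for all $x$ outside a set $E$ of zero length \cite[\S2.4]{EG}. Let $x\in Z_0\setminus E$. By maximizing this quantity over short intervals $(0,r_0]$, we find arbitrarily small $r$ such that $d(x,\rho)/\rho^a\le d(x,r)/r^a$ for all $\rho\le r$. For these $r$,
\[
w(x,r)^{1/t}=r\sup_{\rho\ge r}\langle|\nu|^p\rangle_{x,\rho}^{1/p}\le r\inf_{\DD(x,r)}\nu^*,
\]
where $(\nu^*)^p$ is the uncentred maximal function of $|\nu|^p$. The function $\nu^*$ is in weak $L^p$, so it is locally integrable. By \eqref{eq:decay}, Jensen's inequality and the bound $|F|\le Cr^\gamma$ on $\DD(x,r)$,
\[
\frac1r\int_{\DD(x,r)}|F|^{k'}\le Cr^{\gamma(k'-k/t)}\int_{\DD(x,r/10)}\nu^* .
\]
By Vitali's lemma we can select disjoint discs $\DD(x_j,r_j/10)$ of this kind, with uniformly small radii, such that the discs $\DD(x_j,r_j/2)$ cover $Z_0\setminus E$. We add a covering of $Z_0\cap E$ with small sum of radii and pass to a finite subcovering. This shows that $k'$ is null.

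It follows that the infimum of the null exponents is at most $1$. Since $|F|\le1$, every $k>1$ is null.

\smallskip\noindent{\em Step 3: conclusion.}
If $\Omega$ is a component of $\CC\setminus Z$, then $F1_\Omega$ satisfies the same hypotheses as $F$. Moreover $F=\sum_\Omega F1_\Omega$ and $\nu=\sum_\Omega\nu1_\Omega$ in $L^1$. So we may assume that $\Omega=\CC\setminus Z$ is connected. Letting $k\to1$, we obtain for every $H$ as in \eqref{eq:H}
\[
|H(y)|\le\frac1\pi\int_\Omega\frac{|\db_0H(z)|}{|y-z|}
\]
for a.e.\ $y$. If $I|\nu|(y)<\infty$, both sides depend continuously on $(\phi,\psi)$ in the $C^1$ norm. By separability, there is therefore one point $y\in\Omega$ at which the inequality holds for all $H$. The Hahn--Banach theorem gives $g\in L^\infty(\Omega)$, $|g|\le1$, such that
\[
H(y)=\frac1\pi\int_\Omega\frac{g(z)\,\db_0H(z)}{y-z}
\]
for all $H$. Take $H=\psi$ and compare with the Cauchy--Pompeiu formula. We see that $(g(z)-1)/(y-z)$ is holomorphic on $\Omega$. So $g$ is holomorphic and $g(y)=1$, and the maximum principle gives $g\equiv1$. Finally take $H=(y-z)F\phi$. We get $\int(\phi\nu+F\db\phi)=0$ for all $\phi\in C_c^\infty(\CC)$, as required.
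\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:exc}}\label{proof}

Most of the work goes into Theorem~\ref{thm:cauchy} for an indicator function. Let $0<\beta<\alpha\le1$, let $|f(z)-f(z')|\le|z-z'|^\alpha$ on $\CC$, and let $A$ be a bounded set with $1_A\in W^{1-\beta,1}$. Put
\[
\gamma=\frac\alpha2,\qquad\eta=\min\Big\{\frac{\alpha-\beta}2,\frac18\Big\},\qquad L=\frac3\gamma .
\]
Let $\sigma$ be the finite measure with density $1_A(x)\int_{\CC\setminus A}|x-y|^{\beta-3}dy$. For a disc $B$ of radius $r$,
\begin{equation}\label{eq:sigma}
\sigma(B)\ge(2r)^{\beta-3}\,|B\cap A|\,|B\setminus A| .
\end{equation}
The effect of the holes of $A$ on the disc $\DD(x,r)$ will be measured by
\[
\Psi(x,r)=r^{1+\eta}+r^{\eta-1}\int\Big(1+\frac{|x-y|}r\Big)^{-9/4}d\sigma(y).
\]
The ratio $\Psi(x,r)/r^{3/2}$ decreases in $r$. There is an absolute constant $C_0$ such that $\Psi(x',r')/\Psi(x,r)$ lies between $1/C_0$ and $C_0$ when $|x'-x|\le r$ and $r/2\le r'\le r$. Moreover, for $s\ge1$ and $0<t\le1$,
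\begin{equation}\label{eq:pack}
\langle\Psi(\cdot,tr)\rangle_{x,sr}\le C(s)\,t^{1+\eta}\,\Psi(x,r).
\end{equation}
Indeed, the mean of $(1+|\cdot-y|/(tr))^{-9/4}$ over $\DD(x,sr)$ is always $O(t^2)$, and it is $O((tr/|x-y|)^{9/4})$ when $|x-y|\ge2sr$.

For $B=\DD(x,r)$ define
\[
e(B)=e(x,r)=\min_\ell\,\langle|f-\ell|\rangle_{x,r},\qquad h(B)=h(x,r)=\frac{e(x,r)}{r^\gamma},
\]
where $\ell$ runs over the complex affine functions $\ell(z)=c_0+c_1z$. Fix a minimizer $\ell_B$. The function $e$ is continuous, $e(x,r)\le r^\alpha$ and $h(x,r)\le r^\gamma$. If $B\subset B'$ have radii $r$ and $r'$, then
\begin{equation}\label{eq:nest}
e(B)+\sup_B|\ell_B-\ell_{B'}|\le C(r'/r)^2e(B').
\end{equation}

Fix an absolute constant $R\ge2$ so large that every holomorphic function $H$ on $\DD_R$ satisfies
\begin{equation}\label{eq:R}
\sup_{\DD_1}|H(z)-H(0)-H'(0)z|\le\tfrac12R^{-3/2}\langle|H|\rangle_{0,R}.
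\end{equation}
Let $M>2$ be a large constant, depending only on $\alpha$ and $\beta$, which is determined in the proof of Lemma~\ref{lem:next}. Until the end of that proof, the constants $C$ depend only on $\alpha$ and $\beta$, and not on $M$.

A disc $B=\DD(x,r)$ with $r\le1$ is called {\em active} if
\begin{enumerate}
\item[(i)] $|B\cap A|\ge\frac12|B|$;
\item[(ii)] $e(x,r)\ge\Psi(x,r)$;
\item[(iii)] $e(x,t)\le(t/r)^{3/2}e(x,r)$ for all $t\ge r$.
\end{enumerate}
To an active disc we attach the complex affine automorphism
\[
\Phi_B(\zeta,\omega)=\big(x+r\zeta,\ \ell_B(x+r\zeta)+e(B)\,\omega\big)
\]
of $\CC^2$. A {\em move} leads from an active disc $\DD(x,r)$ to an active disc $\DD(x',r')$ such that
\[
|x'-x|\le Rr,\qquad r'\le r/2,\qquad h(x',t)\le Mh(x,r)\ \text{ for }r'\le t\le r .
\]
A {\em descendant} of $B$ is a disc reached from $B$ in finitely many (possibly zero) moves. We call $B$ {\em stable} if $h(B')\le2h(B)$ for all its descendants $B'$. Since $h\le1$ on active discs, every active disc $B$ has a stable descendant $B'$ with $h(B')\ge h(B)$: take one on which $h$ is also at least half of its supremum over all descendants.

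The next lemma does not involve pluripolarity. It says that a small stable disc has a stable descendant over which the graph avoids a given analytic set.

\begin{lemma}\label{lem:next}
There is a constant $\Lambda\ge2$ with the following property. Let $B_n=\DD(x_n,r_n)$ be stable discs with $r_n\to0$, and let $V$ be a proper analytic subset of $\BB_{2\Lambda}$. Then, after passing to a subsequence, there are a point $a\in\overline{\BB_\Lambda}\setminus V$ and stable discs $B_n^+$ of radii $r_n^+\ge r_n^L$ such that $\rho_n=r_n^+/r_n\to0$ and the maps $\Theta_n=\Phi_{B_n}^{-1}\circ\Phi_{B_n^+}$ satisfy
\begin{equation}\label{eq:theta}
\Theta_n(0)\to a,\qquad\rho_n^3|v|\le|\Theta_n(v)-\Theta_n(0)|\le\rho_n^{\gamma/2}|v|\quad(v\in\CC^2).
\end{equation}
\end{lemma}

\begin{proof}
We rescale. With $z=x_n+r_n\zeta$, put
\[
F_n(\zeta)=\frac{f(z)-\ell_{B_n}(z)}{e(B_n)},\qquad e_n(\zeta,t)=\frac{e(z,r_nt)}{e(B_n)},\qquad\Psi_n(\zeta,t)=\frac{\Psi(z,r_nt)}{e(B_n)},
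\]
and write $B_n(\zeta,t)=\DD(z,r_nt)$. Then $e_n$ is related to $F_n$ as $e$ is to $f$, and $e_n(0,1)=1$. From (ii), (iii), \eqref{eq:pack} and \eqref{eq:nest} we get
\begin{gather}
\|F_n\|_{L^1(\DD_{R+2})}\le C,\qquad e_n(\zeta,t)\le Ct^{3/2}\quad(|\zeta|\le R,\ t\ge\tfrac12),\label{eq:large}\\
\int_{\DD_{R+2}}\Psi_n(\cdot,t)\le Ct^{1+\eta}\quad(t\le1).\label{eq:packn}
\end{gather}
Condition (ii) also gives $\sigma(B_n(0,R+1))\le Cr_n^{1+\alpha-\eta}$. By (i) and \eqref{eq:sigma},
\[
|B_n(0,R+1)\setminus A|\le Cr_n^{2+\alpha-\beta-\eta}=o(r_n^2).
\]
Hence, for each $\delta>0$ and all large $n$,
\begin{equation}\label{eq:deep}
B_n(\zeta,t)\text{ satisfies (i) whenever }|\zeta|\le R\text{ and }\delta\le t\le1 .
\end{equation}

\smallskip\noindent{\em Step 1: a stopping scale.}
Consider the pairs $(y,j)$ with $j\ge0$ and $y\in2^{-j}\ZZ[i]\cap\DD_{R+1}$. Passing to a subsequence, we may assume that $\Psi_n(y,2^{-j})$ converges for each of them. Call a pair {\em bad} if the limit is at least $M2^{-j\gamma}/(2C_0)$. By \eqref{eq:packn}, the number of bad pairs with a given $j$ is at most $CM^{-1}2^{j(1+\gamma-\eta)}$. In particular, there are none unless $4^j\ge M/C$. Put
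\[
\tau(\zeta)=\sup_{(y,j)\text{ bad}}\big(3\cdot2^{-j}-|\zeta-y|\big)^+,\qquad\tau_\delta=\max(\tau,\delta)\quad(0<\delta<1),
\]
with $\tau=0$ if no pair is bad. The function $\tau$ is $1$-Lipschitz, and $\tau<1$ if $M$ is large. For $0<q<1$, a bad pair contributes $O(2^{-j(2-q)})$ to the integral of $\tau^{-q}$ over $\{\tau>0\}$. Summing over $j$, we find that the function $\mu=M\tau^{\gamma-1}1_{\{\tau>0\}}$ satisfies
\begin{equation}\label{eq:mu}
\|\mu\|_{L^1}\le CM^{-\eta/2},\qquad\mu\in L^p\ \text{ for some }p>1 .
\end{equation}

We claim that for each $\delta>0$ and all large $n$,
\begin{equation}\label{eq:tame}
e_n(\zeta,t)\le Mt^\gamma\qquad(|\zeta|\le R,\ \tau_\delta(\zeta)\le t\le1).
\end{equation}
Given $(\zeta,t)$ in this range, choose a pair with $2^{-j-1}<t\le2^{-j}$ and $|y-\zeta|<2^{-j}$. It is not bad, since $\tau(\zeta)\le t$. Only finitely many pairs occur, so for large $n$ we have $\Psi_n(\zeta,t)\le Mt^\gamma$ throughout the range. Suppose that \eqref{eq:tame} fails at $\zeta$, and take the largest $t\le1$ with $e_n(\zeta,t)\ge Mt^\gamma$. If $M$ is large, then by \eqref{eq:large} we have $t<\frac12$, and equality holds. The disc $B_n(\zeta,t)$ satisfies (i) by \eqref{eq:deep}, (ii) by the bound on $\Psi_n$, and (iii) by the maximality of $t$ and \eqref{eq:large}. It is reached from $B_n$ in one move, and $h(B_n(\zeta,t))=Mh(B_n)$. This contradicts stability, and \eqref{eq:tame} follows.

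\smallskip\noindent{\em Step 2: a H\"older continuous limit.}
Let $F_{n,t}$ be the mollification of $F_n$. Mollification preserves affine functions, so
\begin{equation}\label{eq:moll}
|\db F_{n,t}(\zeta)|+|\partial_tF_{n,t}(\zeta)|+t|\partial_t\nabla F_{n,t}(\zeta)|\le Ce_n(\zeta,t)/t .
\end{equation}
Also, the best affine approximation of $F_n$ on $\DD(\zeta,t)$ differs from $F_{n,t}$ at $\zeta$ by at most $Ce_n(\zeta,t)$ in value and by at most $Ce_n(\zeta,t)/t$ in gradient. Integrating \eqref{eq:moll} from $t$ to $1$, we obtain in the range of \eqref{eq:tame}
\begin{equation}\label{eq:camp}
|F_{n,t}(\zeta)|\le CM,\quad|\nabla_{\zeta,t}F_{n,t}(\zeta)|\le CMt^{\gamma-1},\quad\langle|F_n-F_{n,t}(\zeta)|\rangle_{\zeta,t}\le CMt^\gamma .
\end{equation}

We may assume that $F_n$ converges weakly on $\DD_{R+2}$ to a measure $F$. Then $F_{n,t}\to F_t$, together with first derivatives, uniformly for $|\zeta|\le R$ and $\delta\le t\le1$. Define Lipschitz functions on $\DD_R$ by
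\[
G^\delta(\zeta)=F_{\tau_\delta(\zeta)}(\zeta).
\]
The gradient bound in \eqref{eq:camp} shows that $G^\delta$ converges uniformly, as $\delta\to0$, to a function $G$ with
\begin{equation}\label{eq:G}
|G(\zeta)-F_t(\zeta)|\le CMt^\gamma\qquad(0<t\le1,\ t\ge\tau(\zeta)).
\end{equation}
Apply this at $\zeta$ and at $\zeta'$ with $t=\min(1,\tau(\zeta)+|\zeta-\zeta'|)$ if $\tau(\zeta)\le2|\zeta-\zeta'|$, and use the gradient bound directly otherwise. We get $|G(\zeta)-G(\zeta')|\le CM|\zeta-\zeta'|^\gamma$. Since $|G|\le CM$, the graph of $G$ lies in a ball $\BB_\Lambda$, where $\Lambda\ge2$ depends only on $\alpha$, $\beta$ and $M$. This is our $\Lambda$.

For $\zeta\in\DD_R$, $t=\tau_\delta(\zeta)$ and large $n$, the integral of $|F_n-G|$ over $\DD(\zeta,t)\cap\DD_R$ is at most $CMt^{2+\gamma}$. Cover $\DD_R$ by such discs so that the discs $\DD(\zeta,t/5)$ are disjoint. On the latter $\tau_\delta\ge4t/5$, so
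\[
\limsup_{n\to\infty}\|F_n-G\|_{L^1(\DD_R)}\le CM\int_{\DD_{R+1}}\tau_\delta^\gamma .
\]
Letting $\delta\to0$ and using \eqref{eq:mu}, we obtain
\begin{equation}\label{eq:close}
\limsup_{n\to\infty}\|F_n-G\|_{L^1(\DD_R)}\le CM^{-\eta/2}.
\end{equation}

\smallskip\noindent{\em Step 3: avoiding $V$.}
Let $O=\{\zeta\in\DD_R:(\zeta,G(\zeta))\notin V\}$. Say that $(\zeta,\delta)$ is {\em essential} if $|\zeta|<R$, $\tau(\zeta)\le\delta$, and
\begin{equation}\label{eq:ess}
e_n(\zeta,\delta)\ge\Psi_n(\zeta,\delta)+\delta^{1+\eta}
\end{equation}
for infinitely many $n$. We claim that there are essential pairs $(\zeta_i,\delta_i)$ with $\delta_i\to0$ and $\zeta_i\to\zeta_0\in O$.

Suppose not, and let $O'\Subset O$. For small $\delta$, no pair $(\zeta,\delta)$ with $\zeta\in O'$ is essential. By \eqref{eq:moll}, \eqref{eq:packn} and Fatou's lemma,
\[
\int_{O'\cap\{\tau\le\delta\}}|\db F_\delta|\le C\delta^\eta .
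\]
We have $\db G^\delta=\db F_\delta$ a.e.\ on $\{\tau\le\delta\}$, and $|\db G^\delta|\le C\mu$ a.e.\ on $\{\tau>\delta\}$. Letting $\delta\to0$, we see that $\db G=\nu$ in $O$ for some function $\nu$ with $|\nu|\le C\mu$. Extend $\nu$ by zero to $\DD_R$.

For all but finitely many $\zeta\in\DD_R\setminus O$, the set $V$ is, near $(\zeta,G(\zeta))$, the graph of a holomorphic function $\phi$. Near such a point $O=\{G\ne\phi\}$, and Theorem~\ref{thm:rado}, applied to $G-\phi$, gives $\db G=\nu$. The finitely many remaining points are removable because $G$ is bounded. So $\db G=\nu$ in $\DD_R$.

Subtracting the Cauchy transform of $\nu$ from $G$, we get a holomorphic function $H$ on $\DD_R$. By \eqref{eq:mu} and \eqref{eq:close}, $\|F_n-H\|_{L^1(\DD_R)}\le CM^{-\eta/2}$ for large $n$. By (iii), $e_n(0,R)\le R^{3/2}$. Apply \eqref{eq:R} to $H$ minus the best affine approximation of $F_n$ on $\DD_R$. This gives
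\[
1=e_n(0,1)\le\tfrac12+CM^{-\eta/2},
\]
which is false for large $M$. This fixes $M$ and proves the claim. Put $a=(\zeta_0,G(\zeta_0))$.

\smallskip\noindent{\em Step 4: the new discs.}
Choose an increasing sequence $n=n(i)$ such that \eqref{eq:ess} holds at $(\zeta_i,\delta_i)$, such that \eqref{eq:deep} and \eqref{eq:tame} hold with $\delta=\delta_i$, and such that $r_n\le\delta_i$ and $|F_{n,t}(\zeta_i)-F_t(\zeta_i)|\le1/i$ for $\delta_i\le t\le1$. From now on $i$ is large.

Let $t_*\ge\delta_i$ maximize $e_n(\zeta_i,t)/t^{3/2}$ over $t\ge\delta_i$. The maximum is at least $\delta_i^{\eta-1/2}$, which tends to infinity. By \eqref{eq:large} and \eqref{eq:tame}, it follows that $t_*\to0$. The disc $B_*=B_n(\zeta_i,t_*)$ satisfies (i) and (iii). It satisfies (ii) by \eqref{eq:ess}, because $\Psi_n(\zeta_i,t)/t^{3/2}$ decreases. By \eqref{eq:tame} it is reached from $B_n$ in one move. Let $B_n^+$ be a stable descendant of $B_*$ with $h(B_n^+)\ge h(B_*)$. Then $\rho_n\le t_*\to0$. The radius $r_*$ of $B_*$ is at least $r_n^2$, so
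\[
(r_n^+)^\gamma\ge h(B_n^+)\ge h(B_*)\ge r_*^{1+\eta-\gamma}\ge r_*^{3/2}\ge r_n^3 .
\]
Thus $r_n^+\ge r_n^L$.

It remains to prove \eqref{eq:theta}. Let $B_n(\xi_l,t_l)$, $0\le l\le m$, be the successive discs on the way from $B_n$ to $B_n^+$. Thus $(\xi_0,t_0)=(0,1)$, $(\xi_1,t_1)=(\zeta_i,t_*)$ and $t_m=\rho_n$. Join $\DD(\xi_l,t_l)$ to $\DD(\xi_{l+1},t_{l+1})$ by the chain
\[
\DD(\xi_l,t_l)\subset\DD(\xi_l,(R+1)t_l)\supset\DD(\xi_{l+1},t_l)\supset\DD(\xi_{l+1},t_l/2)\supset\dots\supset\DD(\xi_{l+1},t_{l+1}).
\]
By the stability of $B_n$, condition (iii) and the definition of a move, $e_n\le CMt^\gamma$ on each disc of radius $t$ in these chains. Since $t_{l+1}\le t_l/2$, each interval $[t,2t]$ contains a bounded number of the radii. Sum \eqref{eq:nest} along the chains. The best affine approximation of $F_n$ on a disc of radius $t$ then has slope at most $CMt^{\gamma-1}$, and its value at the centre changes by at most $CMt^\gamma$ when we pass to the next disc. So the best approximation $\ell$ on $\DD(\xi_m,\rho_n)$ satisfies
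\[
|\ell'|\le CM\rho_n^{\gamma-1},\qquad|\ell(\xi_m)-F_{n,t_*}(\zeta_i)|\le CMt_*^\gamma .
\]
Also $|\xi_m-\zeta_i|\le2Rt_*$. By \eqref{eq:G}, $\Theta_n(0)=(\xi_m,\ell(\xi_m))\to a$. The linear part of $\Theta_n$ is
\[
\begin{pmatrix}\rho_n&0\\ \rho_n\ell'&e_n(\xi_m,\rho_n)\end{pmatrix},
\]
and its entries are $O(\rho_n^\gamma)$. Since $|\xi_m|\le2R$, condition (iii) for $B_n^+$ gives
\[
1=e_n(0,1)\le Ce_n(\xi_m,2R+1)\le C\rho_n^{-3/2}e_n(\xi_m,\rho_n).
\]
So the determinant is at least $\rho_n^{5/2}/C$. Hence both singular values lie between $\rho_n^3$ and $\rho_n^{\gamma/2}$ for large $i$.
\end{proof}

\begin{lemma}\label{lem:none}
If $\Gamma_f(\overline A)$ is pluripolar, then all sufficiently small discs are not active.
\end{lemma}

\begin{proof}
Let $u\not\equiv-\infty$ be plurisubharmonic on $\CC^2$ and equal to $-\infty$ on $\Gamma_f(\overline A)$. Adding $|z|^2+|w|^2$, we may assume that $u$ is not constant on any ball. For an active disc $B$ put
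\[
s(B)=\sup_{\BB_{2\Lambda}}u\circ\Phi_B,\qquad N(B)=s(B)-\sup_{\BB_1}u\circ\Phi_B>0 .
\]
We claim that for every stable disc $B=\DD(x,r)$ with $r$ sufficiently small there is a stable disc $B^+=\DD(x^+,r^+)$ such that
\begin{equation}\label{eq:step}
\begin{gathered}
r^L\le r^+\le r/2,\qquad|x^+-x|\le2\Lambda r,\\
N(B^+)\le\frac{N(B)}{2L},\qquad s(B^+)\ge s(B)-N(B)\log\frac1{r^+}.
\end{gathered}
\end{equation}

Suppose that this fails for stable discs $B_n$ whose radii tend to zero. The functions $v_n=(u\circ\Phi_{B_n}-s(B_n))/N(B_n)$ are nonpositive on $\BB_{2\Lambda}$ and have supremum $-1$ on $\BB_1$. So we may assume that they converge in $L^1_{\rm loc}(\BB_{2\Lambda})$ to a plurisubharmonic function $v\not\equiv-\infty$. Fix $0<\theta<\frac13$ with $6\theta\gamma^{-1}\log(2\Lambda)\le1/(2L)$. By Siu's theorem \cite{Siu}, the points at which the Lelong number of $v$ is at least $\theta$ form an analytic subset $V$ of $\BB_{2\Lambda}$. It is proper because $v=-\infty$ on it. Apply Lemma~\ref{lem:next} to $V$ and put $a_n=\Theta_n(0)$.

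Since $a\notin V$, there is $t<\frac12$ with $\sup_{\BB(a,t)}v>\theta\log(2t)$. Hence for large $n$
\[
\sup_{\BB(a_n,2t)}v_n>\theta\log(2t),\qquad\sup_{\BB(a_n,1)}v_n\le0 .
\]
The supremum of a plurisubharmonic function over concentric balls is a convex function of the logarithm of the radius. Therefore $\sup_{\BB(a_n,\rho)}v_n\ge\theta\log\rho$ for all $\rho\le2t$. By \eqref{eq:theta}, the convex function $\kappa_n(x)=\sup_{\BB_{\exp x}}v_n\circ\Theta_n$ satisfies
\[
\kappa_n(0)\ge-3\theta\log\frac1{\rho_n},\qquad\kappa_n\Big(\frac\gamma2\log\frac1{\rho_n}\Big)\le0 .
\]
For large $n$ it follows that
\[
\frac{N(B_n^+)}{N(B_n)}=\kappa_n(\log2\Lambda)-\kappa_n(0)\le\frac{6\theta}\gamma\log(2\Lambda)\le\frac1{2L},
\]
and that
\[
\frac{s(B_n^+)-s(B_n)}{N(B_n)}\ge\kappa_n(0)\ge-\log\frac1{r_n^+}.
\]
Thus $B_n^+$ satisfies \eqref{eq:step}. This contradiction proves the claim.

If there were arbitrarily small active discs, there would be arbitrarily small stable ones. Starting from one of them and iterating \eqref{eq:step}, we would get discs $B^j=\DD(x_j,r_j)$, $j\ge0$, with
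\[
N(B^j)\log\frac1{r_{j+1}}\le(2L)^{-j}N(B^0)\,L^{j+1}\log\frac1{r_0}.
\]
These numbers are summable, so $s(B^j)$ is bounded below. The centres $x_j$ converge to a point $x$, which lies in $\overline A$ by (i). The set $\Phi_{B^j}(\BB_{2\Lambda})$ lies within $O(r_j^\alpha)$ of $(x_j,f(x_j))$, so these sets shrink to $(x,f(x))$. By upper semicontinuity, $u(x,f(x))\ge\limsup s(B^j)>-\infty$, contrary to the choice of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
By taking positive and negative parts of the real and imaginary parts, we may assume that $T\ge0$. Then
\[
T=\int_0^\infty1_{\{T>t\}}\,dt,\qquad\|T\|_{1-\beta,1}=\int_0^\infty\|1_{\{T>t\}}\|_{1-\beta,1}\,dt .
\]
By \eqref{eq:pair} and dominated convergence, it suffices to treat $T=1_A$, where $\Gamma_f(\overline A)$ is pluripolar. We normalize $f$ as above.

We first show that if $\delta$ is small and $\DD(x,\delta)$ satisfies (i), then
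\begin{equation}\label{eq:final}
e(x,\delta)<\Psi(x,\delta).
\end{equation}
Suppose not, and let $r\ge\delta$ maximize $e(x,t)/t^{3/2}$ over $t\ge\delta$. Then
\begin{equation}\label{eq:up}
r^{\alpha-3/2}\ge\frac{e(x,r)}{r^{3/2}}\ge\frac{\Psi(x,\delta)}{\delta^{3/2}}\ge\frac{\Psi(x,t)}{t^{3/2}}\qquad(t\ge\delta).
\end{equation}
In particular $r^{\alpha-3/2}\ge\delta^{\eta-1/2}$, so $r$ tends to zero with $\delta$, uniformly in $x$. The disc $\DD(x,r)$ satisfies (ii) and (iii). By Lemma~\ref{lem:none} it must violate (i). So for some $t\in[\delta,r]$ the set $A$ fills exactly half of $\DD(x,t)$. By \eqref{eq:sigma}, $\Psi(x,t)\ge ct^{\beta+\eta}$ with an absolute constant $c>0$. Now \eqref{eq:up} gives $r^{\alpha-3/2}\ge cr^{\beta+\eta-3/2}$. Since $\alpha>\beta+\eta$, this is impossible for small $r$, and \eqref{eq:final} is proved.

Let $A_\delta$ be the set of $x\in A$ for which $\DD(x,\delta)$ violates (i). On $A_\delta$ the density of $\sigma$ is at least $\delta^{\beta-1}$, so $|A_\delta|\le\sigma(\CC)\delta^{1-\beta}$. We always have $|\db f_\delta(x)|\le Ce(x,\delta)/\delta\le C\delta^{\alpha-1}$. By \eqref{eq:final} and \eqref{eq:pack},
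\[
\int_A|\db f_\delta|\le\frac C\delta\int_A\Psi(\cdot,\delta)+C\delta^{\alpha-1}|A_\delta|=O(\delta^\eta)+O(\delta^{\alpha-\beta}),
\]
which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $f$ to a compactly supported function in $C^\alpha(\CC)$. Let $Y\subset X_\beta$ consist of the functions in $C_c^\infty(\CC)$ that are holomorphic near $K$, and let $\mu\in X_\beta^*$ annihilate $Y$. Then $\supp\mu\subset K$, and $T=\mu*\frac1{\pi z}$ vanishes off $K$. Since $\db T=\mu\in B^{-\beta}_{1,1}$, we have $T\in W^{1-\beta,1}$. By Theorem~\ref{thm:cauchy},
\[
\mu(f)=\lim_{\delta\to0}\mu(f_\delta)=-\langle\db f,T\rangle=0 .
\]
By the Hahn--Banach theorem, $f$ lies in the closure of $Y$. By Runge's theorem, each member of $Y$ is a uniform limit of rational functions on a neighborhood of $K$, and hence belongs to $R^\beta(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
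Choose $\beta\in(0,\alpha)$ such that $E$ has zero $(2n-1+\beta)$-dimensional Hausdorff measure.

Let $n=1$ and $\phi\in C_c^\infty(D)$. Changing $f$ outside a neighborhood of $\supp\phi$, we may regard it as a compactly supported member of $C^\alpha(\CC)$. Let $U\supset E$ be a union of open discs whose radii satisfy $\sum r_j^{1+\beta}<\eps<1$. Then $\|1_U\|_{1-\beta,1}\le C\eps$, and so $\|\phi1_U\|_{1-\beta,1}=O(\eps)$. The support of $\phi-\phi1_U$ lies in $\supp\phi\setminus E$. By Theorem~\ref{thm:cauchy} and \eqref{eq:pair},
\[
\langle\db f,\phi\rangle=\langle\db f,\phi1_U\rangle=O(\eps).
\]
Hence $\db f=0$ in $D$.

Let $n>1$, and let $u\not\equiv-\infty$ be plurisubharmonic on $\CC^{n+1}$ with $u=-\infty$ on $\Gamma_f(D\setminus E)$. For almost every complex line $l$ parallel to a given coordinate axis, $u\not\equiv-\infty$ on $l\times\CC$, and $E\cap l$ has zero $(1+\beta)$-dimensional measure by Eilenberg's inequality. So $f$ is holomorphic on $D\cap l$ for almost all these lines, and by continuity for all of them. Being continuous and separately holomorphic, $f$ is holomorphic.
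\end{proof}

\section{An example}\label{example}

We now show that the H\"older condition in Theorem~\ref{thm:main} cannot be weakened much. The obstruction is that harmonic measure may be carried by a set of very small length. We use the lacunary domains familiar from N.~G.~Makarov's work on this phenomenon \cite{Mak}.

\begin{example}
For every $a<\frac12$ there are a compact set $K\subset\CC$ and a function $f\notin R(K)$ such that $\Gamma_f(K)$ is pluripolar and $f$ has modulus of continuity $O\big(\exp(-(\log\frac1\delta)^a)\big)$ as $\delta\to0$.

Since $a$ may be increased, it is enough to take $0<a<\frac12$ and to obtain a modulus of the form
\begin{equation}\label{eq:mod}
C\exp\big(-c(\log\tfrac1\delta)^a\big),\qquad c>0 .
\end{equation}

Let $b(z)=\sum_{n\ge0}z^{2^n}$, which is a Bloch function on the unit disc $\DD$. For small $\eps>0$, the function $\psi(z)=\int_0^ze^{\eps b}$ maps $\DD$ conformally onto a bounded quasidisc $\Omega$. Consequently $\psi^{-1}$ is H\"older continuous on $\overline\Omega$, and
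\[
\diam\psi(J)\le C2^{-n}\big|\psi'\big((1-2^{-n})e^{i\theta}\big)\big|
\]
for every dyadic arc $J\ni e^{i\theta}$ of generation $n$ on the unit circle $\TT$ (see \cite[Chapters 1 and 5]{Pom}).

Let $S_n(\theta)=\sum_{k<n}\cos2^k\theta$, and let $X_n$ be obtained by averaging $S_n$ over the dyadic arcs of generation $n$. Then $X_n$ is a martingale, and both $X_n$ and $\operatorname{Re}b((1-2^{-n})e^{i\theta})$ differ from $S_n$ by a bounded amount. The mean of $(S_{n+m}-S_n)^2$ over an arc of generation $n$ is $m/2$. So for a fixed large $m$ the martingale $Y_n=X_{mn}$ has bounded increments, whose conditional variances are at least $1$.

Fix a large $\lambda$ and stop $Y_n$ when it first becomes $\le-\lambda$. For $s\ge1$, optional stopping shows that $Y_n$ leaves $(-\lambda,s)$ at the upper end with probability $O(1/s)$, and that the expected exit time is $O(s)$. Taking $s=\sqrt n$, we see that the probability of not having stopped by time $n$ is $O(n^{-1/2})$. Thus the open arcs $J_j$ on which we stop cover almost all of $\TT$, and their lengths $|J_j|$ satisfy
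\[
\sum_j|J_j|\big(\log\tfrac1{|J_j|}\big)^a<\infty .
\]
Put $r_j=2\diam\psi(J_j)$. Then $\sum r_j\le Ce^{-\eps\lambda}$, and we take $\lambda$ so large that $\sum r_j<\frac1{10}\dist(0,\partial\Omega)$.

Let $Z=\TT\setminus\bigcup J_j$ and $d(z)=\dist(z,Z)$. For $z\in\overline\DD\setminus Z$ put
\[
g(z)=\int_\TT\frac{\big(\log(2/d(\zeta))\big)^a}{1+d(\zeta)-z\bar\zeta}\,|d\zeta| .
\]
The numerator is integrable. The denominator has modulus at least $d(z)/2$ and real part at least $d(\zeta)+1-|z|$. So $\operatorname{Re}g\ge0$ and $|g'|\le Cd^{-2}$. Integrating only over the arc $|\zeta-z/|z||<d(z)/4$, we find that $\operatorname{Re}g\ge c(\log\frac1d)^a$ where $d$ is small. Choose $t>0$ so that $F=e^{-tg}$ satisfies $|F(0)|\ge\frac12$, and put $F=0$ on $Z$. Then $|F|\le1$. For two points at distance $\delta$, use the bound on $g'$ if $d\ge\delta^{1/3}$ at one of them, and the bound on $\operatorname{Re}g$ otherwise. This shows that $F$, and hence $F\circ\psi^{-1}$, has a modulus of continuity of the form \eqref{eq:mod}.

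Let $D_j$ be the open disc of radius $r_j$ centred at an endpoint of $\psi(J_j)$. Let $\Delta$ be a large disc about $0$ that contains $\overline\Omega$ and all the $\overline{D_j}$. Put
\[
K=\overline\Delta\setminus\bigcup_jD_j,\qquad f=\begin{cases}F\circ\psi^{-1}&\text{on }K\cap\Omega,\\0&\text{on }K\setminus\Omega.\end{cases}
\]
If $z\in K\cap\Omega$ and $z'\in K\setminus\Omega$, then the segment $[z,z']$ meets $\partial\Omega$. If it meets $\psi(J_j)$, then $|z-z'|\ge\diam\psi(J_j)$. In either case $\dist(z,\psi(Z))\le2|z-z'|$. So $f$ has a modulus of continuity of the form \eqref{eq:mod}. Its graph lies in the union of $\{w=0\}$ and the graph of a holomorphic function on $\Omega$, and is therefore pluripolar.

Finally, let $Q$ be a rational function with poles off $K$. Apply Cauchy's formula on $\Delta\setminus\bigcup_{j\le n}\overline{D_j}$ and let $n\to\infty$. This gives
\[
|Q(0)|\le\max_{\partial\Delta}|Q|+\tfrac19\max_K|Q| .
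\]
The inequality extends to all of $R(K)$. But $0\in K$, $|f(0)|\ge\frac12$, $|f|\le1$, and $f=0$ on $\partial\Delta$. Hence $f\notin R(K)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{CLP} D.~Coman, N.~Levenberg and E.~A.~Poletsky, {\em Quasianalyticity and pluripolarity}, J. Amer. Math. Soc. {\bf 18} (2005), 239--252.

\bibitem{Coupet} B.~Coupet, {\em Construction de disques analytiques et r\'egularit\'e de fonctions holomorphes au bord}, Math. Z. {\bf 209} (1992), 179--204.

\bibitem{Dol} E.~P.~Dolzhenko, {\em On the removal of singularities of analytic functions}, Uspekhi Mat. Nauk {\bf 18} (1963), no.~4, 135--142.

\bibitem{EW} A.~Edigarian and J.~Wiegerinck, {\em Shcherbina's theorem for finely holomorphic functions}, Math. Z. {\bf 266} (2010), 393--398.

\bibitem{Edlund} T.~Edlund, {\em Pluripolar sets and pluripolar hulls}, Ph.D. thesis, Uppsala University, 2005.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, {\em Measure theory and fine properties of functions}, CRC Press, 1992.

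\bibitem{GR} X.~Gong and J.-P.~Rosay, {\em Differential inequalities of continuous functions and removing singularities of Rado type for $J$-holomorphic maps}, arXiv:0708.1726.

\bibitem{Jos} B.~Josefson, {\em On the equivalence between locally polar and globally polar sets for plurisubharmonic functions on $\CC^n$}, Ark. Mat. {\bf 16} (1978), 109--115.

\bibitem{LM} A.~Logunov and E.~Malinnikova, {\em Quantitative propagation of smallness for solutions of elliptic equations}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.

\bibitem{Mak} N.~G.~Makarov, {\em On the distortion of boundary sets under conformal mappings}, Proc. London Math. Soc. (3) {\bf 51} (1985), 369--384.

\bibitem{Par} P.~V.~Paramonov, {\em On the possibility of division and involution to a fractional power in the algebra of rational functions}, Math. USSR-Izv. {\bf 30} (1988), 385--393.

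\bibitem{Pom} Ch.~Pommerenke, {\em Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{Sad} A.~Sadullaev, {\em A boundary uniqueness theorem in $\CC^n$}, Mat. Sb. {\bf 101} (1976), 568--583.

\bibitem{SZ} A.~Sadullaev and A.~Zeriahi, {\em Subsets of full measure in a generic submanifold in $\CC^n$ are non-plurithin}, arXiv:1207.3312.

\bibitem{Shch} N.~Shcherbina, {\em Pluripolar graphs are holomorphic}, Acta Math. {\bf 194} (2005), 203--216.

\bibitem{Siu} Y.-T.~Siu, {\em Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. {\bf 27} (1974), 53--156.

\bibitem{Tam} I.~Tamanini, {\em Boundaries of Caccioppoli sets with H\"older-continuous normal vector}, J. Reine Angew. Math. {\bf 334} (1982), 27--39.

\bibitem{Tri} H.~Triebel, {\em Theory of function spaces}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
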